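\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Obs}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NF}{N_{\sF}^*}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Polar curves and foliations by curves of low degree on $\PP^3$]
{Polar curves and the classification of foliations by curves of low degree on the three-dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

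\begin{document}

\begin{abstract}
Corr\^ea, Jardim and Marchesi classified the conormal sheaves and singular schemes of those foliations by curves of degree at most 3 on $\PP^3$ whose singular scheme has pure dimension one. We give a short proof of this classification. It rests on one observation, proved by restricting to a polar curve: the singular scheme of a foliation by curves of degree $d$ lies on no hypersurface of degree $d$. No classification of distributions, monads or multiple lines is needed, and one family of vector fields, checked by hand, replaces the computer-assisted examples. The argument also shows that in degree 3 a non-split conormal bundle is always a twisted instanton bundle, even if the singular scheme is not reduced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of holomorphic foliations of low degree on projective spaces began in codimension one, with Jouanolou \cite{J} and with Cerveau and Lins Neto \cite{CL}. Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} later studied codimension one distributions on $\PP^3$ through their tangent sheaves and singular schemes. Corr\^ea, Jardim and Marchesi \cite{CJM} carried this approach over to foliations by curves and obtained a classification up to degree 3. The purpose of this paper is to give a simpler proof of their classification.

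A \emph{foliation by curves} $\sF$ of degree $d$ on $\PP^3=\PP^3_\C$ is given by a section $v\in H^0(T\PP^3(d-1))$, up to a scalar, whose zero scheme $Z=\sing(\sF)$ has dimension at most one. Writing $\cO=\cO_{\PP^3}$ and $\Omega=\Omega^1_{\PP^3}$, contraction with $v$ gives an exact sequence
\begin{equation}\label{pfaff}
0\longrightarrow \NF\longrightarrow\Omega\stackrel{v}{\longrightarrow}\cI_Z(d-1)\longrightarrow0,
\end{equation}
which defines the \emph{conormal sheaf} $\NF$. A \emph{curve} is a one-dimensional closed subscheme without isolated or embedded points. As in \cite{CJM}, we call $\sF$ of \emph{local complete intersection type} when $Z$ is a curve.

The first half of the classification concerns degrees 1 and 2.

\begin{mthm}\label{m12}
Let $\sF$ be a foliation by curves on $\PP^3$ of local complete intersection type and degree $d\in\{1,2\}$.
\begin{enumerate}
\item For $d=1$, we have $\NF\simeq\cO(-2)^{\oplus2}$, and $\sing(\sF)$ is a pair of skew lines or a double line of arithmetic genus $-1$.
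\item For $d=2$, we have $\NF\simeq\cO(-2)\oplus\cO(-3)$, and $\sing(\sF)$ is connected, of degree $5$ and arithmetic genus $1$.
\item $\sF$ is the only foliation by curves of degree $d$ whose singular scheme contains $\sing(\sF)$.
\end{enumerate}
Moreover, $\sF$ is the complete intersection of two codimension one distributions, one of which is a pencil of planes or a contact distribution. The moduli space of these foliations is a smooth irreducible quasi-projective variety, of dimension $8$ for $d=1$ and $20$ for $d=2$.
\end{mthm}

For the second half, recall that a rank 2 bundle $E$ on $\PP^3$ with $c_1(E)=0$ is stable if and only if $H^0(E)=0$. If also $H^1(E(-2))=0$, it is an \emph{instanton bundle} of \emph{charge} $c_2(E)$. An instanton bundle is \emph{'t~Hooft} if $h^0(E(1))\ge1$, and \emph{special 't~Hooft} if $h^0(E(1))=2$.

\begin{mthm}\label{m3}
Let $\sF$ be a foliation by curves on $\PP^3$ of local complete intersection type and degree $3$, and let $C=\sing(\sF)$. There are three cases:
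\begin{enumerate}
\item $\NF\simeq\cO(-2)\oplus\cO(-4)$, and $C$ is connected, of degree $10$ and arithmetic genus $11$;
\item $\NF\simeq\cO(-3)^{\oplus2}$, and $C$ is connected, of degree $9$ and arithmetic genus $8$;
\item $\NF\simeq E(-3)$ for an instanton bundle $E$ of charge $n$ with $1\le n\le5$, and $C$ has degree $9-n$ and arithmetic genus $8-3n$.
\end{enumerate}
Suppose in case (3) that $C$ is reduced. Then $n\le4$, the bundle $E$ is neither special 't~Hooft of charge $3$ nor 't~Hooft of charge $4$, and $C$ is connected exactly when $n\le2$.

Conversely, case (3) occurs for every $n\in\{1,2,3,4,5\}$.
\end{mthm}

These are Main Theorems 1 and 2 of \cite{CJM}, with one improvement and two corrections. The improvement is that $E$ is always an instanton bundle. In \cite{CJM} this is proved for reduced $C$, and only stability is proved in general. The first correction concerns degree 1, where the statement in \cite{CJM} omits the double line. It occurs for $v=x_0\partial_{x_2}+x_1\partial_{x_3}$, as noted by Galeano, Jardim and Muniz, who treat degree 1 by Jordan normal forms \cite[Theorem 4]{GJM}. The second concerns the genera in cases (1) and (2) of Main Theorem \ref{m3}. They are printed as $5$ and $3$ in \cite{CJM}, although the genus formula in Section 4 of that paper gives $11$ and $8$. We do not treat the further results of \cite{CJM} on two special families of higher degree.

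The proof in \cite{CJM} bounds $c_2(\NF)$ and then excludes values case by case. Among its tools are the classification of codimension one distributions of degree at most 1 \cite{CCJ}, the Hartshorne--Rao tables of monads \cite{HR}, a regularity bound for monads \cite{CMR}, and Nollet's description of multiple lines \cite{N}. Existence is obtained from a Bertini theorem for charge 1, from a theorem of Anghel, Coand\u{a} and Manolache on five skew lines \cite{ACM} for charge 4, and from Macaulay2 computations based on the method of Muniz \cite{Muniz} for charges 2, 3 and 5. We use none of these. The case analysis is replaced by the following statement.

\begin{mthm}\label{key}
Let $m\ge2$ and $d\ge0$, and let $Z$ be the zero scheme of a nonzero section of $T\PP^m(d-1)$. Then $H^0(\cI_Z(d))=0$.
\end{mthm}

When $Z$ is finite this follows from the Koszul complex, but that complex is no longer exact when $\dim Z>0$. The corresponding question was raised in \cite[Introduction]{GJM} for codimension one distributions on $\PP^3$, and in \cite[Section 3]{Muniz} for distributions of any codimension. Main Theorem \ref{key} answers it for foliations by curves, and we know of no earlier proof in this generality. The polar curves used in the proof are a classical tool; see Campillo and Olivares \cite{CO} for their role on $\PP^2$.

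We prove Main Theorem \ref{key} in Section \ref{sec:polar} and deduce vanishing and splitting results for $\NF$ in Section \ref{sec:p3}. Sections \ref{sec:12} and \ref{sec:3} contain the proofs of Main Theorems \ref{m12} and \ref{m3}. We rely only on textbook material, chiefly Bott's formula, Serre duality, Riemann--Roch, Castelnuovo--Mumford regularity and the smoothness criterion for Quot schemes; see \cite{HL,OSS}. Arguments borrowed from earlier papers are credited where they appear and are given in full.

\section{Foliations by curves and their polar curves}\label{sec:polar}

The polar locus of a foliation by curves with respect to a point $p$ consists of the points whose tangent line passes through $p$. The proof below uses the fact that this locus contains a complete curve through $p$ itself.

\begin{proof}[Proof of Main Theorem \ref{key}]
Let $v$ be the given section and let $g\in H^0(\cI_Z(d))$. It suffices to show that $g(p)=0$ for every point $p\notin Z$.

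Let $w\in H^0(T\PP^m(-1))=\C^{m+1}$ be a constant vector field whose only zero is $p$. Since $v(p)\ne0$, the locus $\{v\wedge w=0\}$ is defined near $p$ by $m-1$ equations, and it contains $p$. Hence there is an integral projective curve $Y$ through $p$ along which $v\wedge w=0$.

Contraction with $v$ maps $\Omega^1_{\PP^m}(1)$ onto $\cI_Z(d)$. So there are an open cover $\{U_i\}$ of $\PP^m$ and sections $\eta_i$ of $\Omega^1_{\PP^m}(1)$ over $U_i$ with $\eta_i(v)=g$. Each $\eta_i(w)$ is a regular function on $U_i$, because the twists cancel. Contracting $v\wedge w=0$ with $\eta_i$ gives
\begin{equation}\label{polar}
g\,w=\eta_i(w)\,v\qquad\text{on } Y\cap U_i .
\end{equation}
Since $Y$ is integral and $v|_Y\neq0$, it follows that the functions $\eta_i(w)|_Y$ agree on overlaps. They define a regular function on $Y$, which must be constant, and the constant is zero because $w(p)=0$.

By \eqref{polar}, $gw=0$ on $Y$. Thus $g$ vanishes on $Y\setminus\{p\}$, and therefore at $p$.
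\end{proof}

\section{The conormal sheaf of a foliation by curves on $\PP^3$}\label{sec:p3}

From now on $\sF$ is a foliation by curves on $\PP^3$ of local complete intersection type and degree $d\ge1$, and $C=\sing(\sF)$. The sheaf $\cO_C$ has depth one at each closed point of $C$, hence projective dimension two there, so $\NF$ is locally free by \eqref{pfaff}. Since $c(\Omega)=(1-h)^4$ for the hyperplane class $h$, and $c_2(\cI_C(d-1))=\deg C$, the same sequence gives
\begin{equation}\label{degree}
c_1(\NF)=-d-3,\qquad \deg C=d^2+2d+3-c_2(\NF).
\end{equation}
The dual of the rank 2 bundle $\NF$ is $\NF(d+3)$, so Serre duality reads
\begin{equation}\label{serre}
h^i(\NF(k))=h^{3-i}(\NF(d-1-k)).
\end{equation}
By Bott's formula, the only nonzero cohomology groups of the twists of $\Omega$ are $H^0(\Omega(k))$ for $k\ge2$, $H^1(\Omega)\simeq\C$, and $H^3(\Omega(k))$ for $k\le-3$.

\begin{Prop}\label{vanishing}
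We have $H^0(\NF(k))=H^1(\NF(k))=0$ for $k\le1$, and $H^2(\NF(k))=H^3(\NF(k))=0$ for $k\ge d-2$.
\end{Prop}

\begin{proof}
By \eqref{serre} it is enough to prove the first claim. Let $k\le1$. Then $H^0(\NF(k))\subset H^0(\Omega(k))=0$. By Main Theorem \ref{key}, $H^1(\NF(k))$ is the kernel of the map $H^1(\Omega(k))\to H^1(\cI_C(d-1+k))$, so it vanishes for $k\ne0$.

The space $H^1(\Omega)$ is spanned by the class of the Euler sequence $0\to\Omega\to\cO(-1)^{\oplus4}\to\cO\to0$. If this class mapped to zero, then $v$ would extend to a morphism $\cO(-1)^{\oplus4}\to\cI_C(d-1)$. Every such morphism is zero, again by Main Theorem \ref{key}. This settles the case $k=0$.
\end{proof}

The next lemma collects what we need about the singular scheme.

\begin{Lemma}\label{curve}
The curve $C$ has the following properties.
\begin{enumerate}
\item[(i)] $\deg C\ge d+1$.
\item[(ii)] If $d\le3$, then $p_a(C)=1+d\deg C-\binom{d+3}{3}$.
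\item[(iii)] If $d\ge2$ and $\NF$ is a sum of line bundles, then $C$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $C_j$ be the reduced irreducible components of $C$, and $m_j$ their multiplicities. A cone over $C_j$ has an equation $f_j$ of degree at most $\deg C_j$. The local ring of $C$ at the generic point of $C_j$ has length $m_j$, so $f_j^{m_j}$ vanishes in it. As $C$ has no embedded points, $\prod f_j^{m_j}$ vanishes on the scheme $C$. This product has degree at most $\deg C$, and Main Theorem \ref{key} applies.

(ii) By Proposition \ref{vanishing}, $\NF(1)$ has no cohomology. The same holds for $\Omega(1)$, and hence for $\cI_C(d)$. So $\chi(\cO_C(d))=\chi(\cO(d))$, which is the stated formula.

(iii) Both $H^1(\Omega(1-d))$ and $H^2(\NF(1-d))$ vanish. Hence $H^1(\cI_C)=0$ and $h^0(\cO_C)=1$.
\end{proof}

We finish with a splitting criterion. Its proof adapts an argument for bundles with $c_1=0$ recalled at the beginning of \cite{ACM}, where the non-vanishing of $H^1(\cO_Y(-2))$ is credited to B\u{a}nic\u{a}.

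\begin{Lemma}\label{split}
Let $a\ge2$ be the least integer with $H^0(\NF(a))\ne0$. If $a\le3$ and $2a\le d+4$, then $\NF\simeq\cO(-a)\oplus\cO(a-d-3)$.
\end{Lemma}

\begin{proof}
By the minimality of $a$, the zero scheme $Y$ of a nonzero section of $\NF(a)$ is empty or a curve. A twist of the Koszul complex of this section is the exact sequence
\[
0\longrightarrow\cO(d+1-2a)\longrightarrow\NF(d+1-a)\longrightarrow\cI_Y(-2)\longrightarrow0 .
\]
The middle term has no $H^2$ by Proposition \ref{vanishing}, since $a\le3$. The left term has no $H^3$, since $2a\le d+4$. Hence $H^1(\cO_Y(-2))\simeq H^2(\cI_Y(-2))=0$.

If $Y$ contained an integral curve $Y_0$, this group would surject onto $H^1(\cO_{Y_0}(-2))$. The latter is nonzero, because $\chi(\cO_{Y_0}(-2))=1-p_a(Y_0)-2\deg Y_0<0$. So $Y$ is empty. The sequence is then an extension of line bundles on $\PP^3$, and it splits.
\end{proof}

\section{Foliations of degree 1 and 2}\label{sec:12}

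\begin{proof}[Proof of Main Theorem \ref{m12}]
Since $d\le2$, Proposition \ref{vanishing} gives $H^1(\NF(1))=H^2(\NF)=0$. Suppose that $H^0(\NF(2))=0$. Then $h^3(\NF(-1))=h^0(\NF(d))=0$ as well, so $\NF$ is 2-regular. But then $\NF(2)$ is globally generated, a contradiction. Hence Lemma \ref{split} applies with $a=2$, and
\[
\NF\simeq K:=\cO(-2)\oplus\cO(-d-1).
\]
By \eqref{degree} and Lemma \ref{curve}, the pair $(\deg C,p_a(C))$ equals $(2,-1)$ for $d=1$ and $(5,1)$ for $d=2$, and $C$ is connected in the second case. A curve of degree 2 and genus $-1$ is not a plane conic, so it is a pair of skew lines or a double line. This proves (1) and (2).

Item (3) is a special case of \cite[Theorem 5.1]{CJV}, and has the following direct proof. A foliation of degree $d$ whose singular scheme contains $C$ is given by an element of $\Hom(\Omega,\cI_C(d-1))$. The group $\Ext^1(\Omega,K)$ vanishes, being dual to a sum of groups $H^2(\Omega(k))$. By \eqref{pfaff}, $\Hom(\Omega,\cI_C(d-1))$ is therefore a quotient of $\Hom(\Omega,\Omega)=\C$, and so it is spanned by $v$.

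The summands of $K$ give forms $\omega_0\in H^0(\Omega(2))$ and $\omega\in H^0(\Omega(d+1))$. Outside $C$ they are linearly independent and their common kernel is spanned by $v$. So $\sF$ is the complete intersection of the two distributions they define. The form $\omega_0$ corresponds to a nonzero skew-symmetric $4\times4$ matrix. It defines a pencil of planes if this matrix has rank 2. If the rank is 4, it defines a contact distribution, that is, $\sF$ is Legendrian.

It remains to describe the moduli space $\cM_d$, for which we follow \cite[Sections 3 and 7]{CJM}. Consider the Quot scheme of quotients of $\Omega$ with the Hilbert polynomial of $\cI_C(d-1)$, which by the above depends only on $d$. Then $\cM_d$ is the open subscheme where the quotient is torsion free and the kernel is locally free. In particular it is quasi-projective.

Let $U\subset\Hom(K,\Omega)$ be the open set of morphisms that drop rank in codimension at least two. It is nonempty because $K^*\otimes\Omega$ is globally generated. These morphisms have torsion free cokernels, so we obtain a morphism $U\to\cM_d$. We have just shown that it is surjective, and hence $\cM_d$ is irreducible.

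Finally, a Quot scheme is smooth of dimension $\dim\Hom(K,Q)$ at a quotient $Q$ with kernel $K$ whenever $\Ext^1(K,Q)=0$ \cite[Proposition 2.2.8]{HL}. Here $\Ext^1(K,\Omega)$, $\Ext^1(K,K)$ and $\Ext^2(K,K)$ all vanish. By \eqref{pfaff}, $\cM_d$ is thus smooth of dimension $\dim\Hom(K,\Omega)-\dim\Hom(K,K)$. As $h^0(\Omega(2))=6$ and $h^0(\Omega(3))=20$, this number is $12-4=8$ for $d=1$ and $26-6=20$ for $d=2$.
\end{proof}

\section{Foliations of degree 3}\label{sec:3}

We now prove Main Theorem \ref{m3}, beginning with the three cases. Let $d=3$, and set $E=\NF(3)$ and $n=c_2(E)=c_2(\NF)-9$. Then $c_1(E)=0$, and \eqref{degree} and Lemma \ref{curve}(ii) give
\begin{equation}\label{dg3}
\deg C=9-n,\qquad p_a(C)=8-3n .
\end{equation}

If $H^0(E)\ne0$, then Lemma \ref{split} applies with $a=2$ or $a=3$. So $\NF$ is $\cO(-2)\oplus\cO(-4)$ or $\cO(-3)^{\oplus2}$, and $n$ is $-1$ or $0$ respectively. Together with \eqref{dg3} and Lemma \ref{curve}(iii), this gives cases (1) and (2).

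If $H^0(E)=0$, then $E$ is stable. It is an instanton bundle, because $H^1(E(-2))=H^1(\NF(1))=0$ by Proposition \ref{vanishing}. By the same proposition, $E(k)$ has no $H^2$ or $H^3$ for $k\ge-2$. The Riemann--Roch formula $\chi(E(k))=2\binom{k+3}{3}-n(k+2)$ therefore yields
\begin{equation}\label{rr}
h^1(E(-1))=n,\qquad h^1(E)=2n-2 .
\end{equation}
In particular $n\ge1$. Lemma \ref{curve}(i) gives $9-n\ge4$, that is, $n\le5$. This is case (3).

\subsection{Reduced singular schemes}

Assume that we are in case (3). The middle term of the sequence $0\to E(-5)\to\Omega(-2)\to\cI_C\to0$ has no cohomology, so $h^i(\cI_C)=h^{i+1}(E(-5))=h^{2-i}(E(1))$. Using \eqref{dg3} for the last equality, we get
\begin{equation}\label{count}
h^1(\cO_C)=h^0(E(1)),\qquad h^0(\cO_C)=1+h^1(E(1))=3n-7+h^0(E(1)).
\end{equation}
As in \cite[Section 6.1]{CJM}, we will use this to count connected components. The next lemma is a case of the well-known fact that instanton bundles of charge $n$ are $n$-regular. We include a proof for completeness.

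\begin{Lemma}\label{reg}
If $n\le2$, then $H^1(E(1))=0$.
\end{Lemma}

\begin{proof}
Suppose that $\varphi$ is a nonzero linear functional on $H^1(E(1))$. By \eqref{rr} we have $h^1(E)\le2$, while $h^0(\cO(1))=4$. So there are two independent linear forms $l_1,l_2$ such that $\varphi$ vanishes on $l_1H^1(E)+l_2H^1(E)$. For the line $L=\{l_1=l_2=0\}$, consider the exact sequence
\[
0\longrightarrow E(k-2)\longrightarrow E(k-1)^{\oplus2}\xrightarrow{(l_1,\,l_2)}E(k)\longrightarrow E(k)|_L\longrightarrow0,
\]
and write $E|_L\simeq\cO_L(r)\oplus\cO_L(-r)$ with $r\ge0$.

Take $k=-1$. Since $H^0(E(-1))=H^1(E(-2))=0$, we find
\[
r=h^0(E(-1)|_L)\le h^2(E(-3))=h^1(E(-1))\le2 .
\]
Hence $H^1(E(1)|_L)=0$. Now take $k=1$. Since also $H^2(E(-1))=0$, we find $l_1H^1(E)+l_2H^1(E)=H^1(E(1))$. This contradicts $\varphi\ne0$.
\end{proof}

\begin{Prop}
Suppose that $C$ is reduced. Then $n\le4$, with $h^0(E(1))=0$ if $n=4$ and $h^0(E(1))\le1$ if $n=3$. Moreover, $C$ is connected if and only if $n\le2$.
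\end{Prop}

\begin{proof}
The number of connected components of $C$ is $h^0(\cO_C)$. By \eqref{count} and Lemma \ref{reg}, it equals 1 for $n\le2$ and is at least 2 for $n\ge3$. It is at most $\deg C=9-n$, so \eqref{count} gives
\[
4n+h^0(E(1))\le16 .
\]
Thus $n\le4$, and $h^0(E(1))=0$ when $n=4$.

Suppose that $n=3$ and $h^0(E(1))\ge2$. By \eqref{count}, the sextic $C$ has at least four connected components and $h^1(\cO_C)\ge2$. These components all have degree at most 2, except possibly for one of degree 3. A connected reduced curve has arithmetic genus 0 if its degree is at most 2, and at most 1 if its degree is 3. So $h^1(\cO_C)\le1$, a contradiction.
\end{proof}

\subsection{Existence of foliations of every charge}

By the three cases already established, a foliation of degree 3 whose singular scheme is a curve of degree $9-n\le8$ yields an instanton bundle of charge $n$. So it only remains to find singular schemes that are curves of degrees $4,5,6,7$ and $8$. The example of charge 5 in \cite{Muniz,CJM} is singular along two disjoint double lines of genus $-3$. We start from the same configuration and add lines that meet both double lines.

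Take homogeneous coordinates $(x_0:x_1:y_0:y_1)$. For $\alpha,\beta\in\C$, set $B=\alpha x_0y_0+\beta x_1y_1$ and
\[
v_{\alpha,\beta}=(y_0x_1^2+Bx_0)\,\partial_{x_0}+(y_1x_0^2+Bx_1)\,\partial_{x_1}+2x_0y_1^2\,\partial_{y_0}+2x_1y_0^2\,\partial_{y_1}.
\]
Below, $[P]$ equals 1 if the condition $P$ holds and 0 otherwise, and $i=\sqrt{-1}$.

\begin{Prop}\label{family}
The zero scheme $Z$ of $v_{\alpha,\beta}\in H^0(T\PP^3(2))$ is a curve of degree
\[
4+[\alpha=0]+[\beta=0]+2\,[\alpha+\beta=\pm1]+2\,[\alpha-\beta=\pm3i].
\]
\end{Prop}

\begin{proof}
Call the four coefficients $F_0,F_1,G_0,G_1$, in the order written. Exchanging the indices 0 and 1 turns $v_{\alpha,\beta}$ into $v_{\beta,\alpha}$, so it suffices to compute in two charts.

In the chart $x_0=1$, put $s=x_1$. The ideal of $Z$ is generated by
\[
F_1-sF_0=y_1-s^3y_0,\qquad G_0-y_0F_0,\qquad G_1-y_1F_0 .
\]
Modulo the first generator, the second equals $y_0^2(2s^6-\beta s^4-s^2-\alpha)$, and the third minus $s^3$ times the second equals $2y_0^2(s-s^9)$. So the ideal is
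\begin{equation}\label{chart1}
\big(y_1-s^3y_0,\ y_0^2f(s)\big),\qquad f=\gcd(s^9-s,\ 2s^6-\beta s^4-s^2-\alpha).
\end{equation}

In the chart $y_0=1$, put $t=y_1$. The generators are
\[
G_1-tG_0=2(x_1-t^3x_0),\qquad F_0-x_0G_0,\qquad F_1-x_1G_0 .
\]
Modulo the first, the second equals $x_0^2(t^6+\beta t^4-2t^2+\alpha)$, and the third minus $t^3$ times the second equals $x_0^2(t-t^9)$. So the ideal is
\begin{equation}\label{chart2}
\big(x_1-t^3x_0,\ x_0^2g(t)\big),\qquad g=\gcd(t^9-t,\ t^6+\beta t^4-2t^2+\alpha).
\end{equation}

In each chart $Z$ is a Cartier divisor on a smooth surface. Hence $Z$ is a curve. By \eqref{chart1} and \eqref{chart2}, the lines $\{y_0=y_1=0\}$ and $\{x_0=x_1=0\}$ are components of multiplicity two.

The polynomial $f$ has simple roots. So the other components that meet the chart $x_0\ne0$ are the lines $\{x_1=\sigma x_0,\ y_1=\sigma^3y_0\}$ with $f(\sigma)=0$, each of multiplicity one. The roots $\sigma$ of $f$ are:
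\begin{itemize}
\item $\sigma=0$, if $\alpha=0$;
\item the solutions of $\sigma^4=1$, $\sigma^2=\alpha+\beta$, of which there are two if $\alpha+\beta=\pm1$ and none otherwise;
\item the solutions of $\sigma^4=-1$, $3\sigma^2=\beta-\alpha$, of which there are two if $\alpha-\beta=\pm3i$ and none otherwise.
\end{itemize}
Any remaining component lies in the plane $x_0=0$ and meets the chart $x_1\ne0$. By symmetry it corresponds to the root $0$ in that chart. It is therefore the line $\{x_0=y_0=0\}$, which occurs exactly when $\beta=0$ and has multiplicity one. Adding these contributions gives the degree.
\end{proof}

By Proposition \ref{family}, the parameters in the following table realize every charge.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|}
\hline
(\alpha,\beta)&\big(\tfrac{1+3i}{2},\tfrac{1-3i}{2}\big)&(1,0)&(0,0)&(2,0)&(1,1)\\
\hline
\deg Z&8&7&6&5&4\\
\hline
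\text{charge of }\NF(3)&1&2&3&4&5\\
\hline
\end{array}
\]
This completes the proof of Main Theorem \ref{m3}. \qed

\begin{Obs}
The singular schemes in Proposition \ref{family} are never reduced, and the existence statement of Main Theorem \ref{m3} does not require them to be. Examples with reduced singular scheme and charge at most 4 can be found in \cite{ACM,CJM}.
\end{Obs}

\end{document}
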